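\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hf}{\mathbf{f}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Lp}{\mathscr{L}}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
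\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Tate}{Tate}

\begin{document}

\title[Stark-Heegner points, geodesics and Selmer classes]{Stark-Heegner points, closed geodesics\\ and Selmer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Darmon and Rotger showed, under a non-vanishing hypothesis, that the Stark-Heegner points attached to ring class characters of a real quadratic field come from global Selmer classes. This note gives a simpler proof of their theorem. It keeps the $\Lambda$-adic diagonal class and its reciprocity law, but needs no formula for a complex $L$-value and no second derivative formula at the exceptional zero. The first is replaced by a count of the crossings of closed geodesics, and the second by the fact that a hyperbolic plane has only two isotropic lines.
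\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\Q$ and a real quadratic field $K$ whose discriminant $D$ is prime to the conductor $N$ of $E$. Write $\chi_K$ for the quadratic character of $K$. Suppose that, for some odd prime $p$,
\begin{equation}\label{heeg}
N=pM,\qquad p\nmid M,\qquad \chi_K(p)=-1,\qquad \chi_K(M)=1,
\end{equation}
and that the $G_\Q$-module $E[p]$ is irreducible. Put $\alpha=a_p(E)=\pm1$.

Ring class characters of $K$ are understood in the narrow sense and have conductor prime to $DN$. They take values in a finite extension $L$ of $K_p$, which is enlarged when convenient. Such a character $\chi$ is totally even or totally odd, and $\epsilon_\chi=\pm1$ records its parity. By \eqref{heeg} the function $L(E/K,\chi,s)$ has sign $-1$, so $E$ should acquire a point of infinite order over the ring class field $H$ of the conductor of $\chi$.

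The candidates for such points were proposed by Darmon \cite{Da01}, and in the generality of \eqref{heeg} in \cite{Gre09,DG12,LRV12,KPM18,Re15}. They are built from local points $y(\fa)\in E(K_p)$ indexed by $\fa\in\Gal(H/K)$. Fix a prime $\fp$ of $H$ above $p$, with Frobenius element $\sigma_\fp\in\Gal(H/\Q)$. Then $H_\fp=K_p$, and one sets
$$
P^\alpha_{\chi,\fp}:=(1+\alpha\sigma_\fp)\sum_\fa\chi(\fa)^{-1}y(\fa)\ \in\ E(K_p)\,\hat\otimes\,L .
$$
The main theorem of \cite{DRa} concerns these points. It depends on a sign $\epsilon=\pm1$ and on either of the following assumptions.

\medskip\noindent
{\bf Weak non-vanishing hypothesis.} {\em Some ring class character $\xi$ with $\epsilon_\xi=-\epsilon$ has $P^\alpha_{\xi,\fp}\ne0$.}

\medskip\noindent
{\bf Analytic non-vanishing hypothesis.} {\em Some quadratic Dirichlet character $\chi_1$ of conductor prime to $DN$ has $\chi_1(-1)=-\epsilon$, $\chi_1\chi_K(p)=\alpha$ and $L(E,\chi_1,1)L'(E,\chi_1\chi_K,1)\ne0$.}

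\medskip
Under the analytic hypothesis, the results on quadratic characters of \cite{BD09,LV14,LMH20,Mok21} show that $\xi=\chi_1\circ\Nm_{K/\Q}$ satisfies the weak one. As in \cite{DRa}, this implication is quoted, and only the weak hypothesis is used afterwards.

Let $\Sel_p(E/H)=H^1_{\rm f}(H,V_p(E))\otimes L$, and let $\Sel_p(E,\psi)$ be the sum of its $\psi$- and $\psi^{-1}$-eigenspaces.

\medskip\noindent
{\bf Theorem A} (Darmon--Rotger){\bf.} {\em Suppose that one of the two hypotheses holds for $(E,K,\epsilon)$. For every ring class character $\psi$ with $\epsilon_\psi=\epsilon$, the point $P^\alpha_{\psi,\fp}$ is the localisation at $\fp$ of a class $\kappa_\psi\in\Sel_p(E,\psi)$.}

\medskip
The $p$-adic $L$-function $\Lp_\psi$ of \cite{BD09} is recalled in \S\ref{sec:hida}, in the variable $\br=(k-2)/2$. It gives the following criterion.

\medskip\noindent
{\bf Theorem B} (Darmon--Rotger){\bf.} {\em In the setting of Theorem A, if $\Lp_\psi'(0)\neq0$ then $\Sel_p(E/H)^\psi\neq0$.}

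\medskip
The $\alpha$-eigenspace of $\sigma_\fp$ on $E(K_p)\hat\otimes L$ is a line. Theorem A is therefore a non-vanishing statement, and it can be proved without computing a constant or the logarithm of a global class. Suppose that $P^\alpha_{\psi,\fp}$ and $P^\alpha_{\xi,\fp}$ are non-zero. The argument has two steps.
\begin{itemize}
\item Counting the crossings of the geodesics attached to $\psi$ and $\xi$ produces products of two weight one theta series. It follows that some triple product $p$-adic $L$-function vanishes to order at most two at $\br=0$ (\S\S\ref{sec:geod}--\ref{sec:fact}).
\item The corresponding diagonal class gives a vector in a hyperbolic plane of local cohomology. This vector is isotropic because the class is global. The bound on the order of vanishing keeps it out of one of the two isotropic lines, and the other is the line of local points (\S\S\ref{sec:diag}--\ref{sec:main}).
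\end{itemize}

\medskip\noindent
{\bf Remark 1.} Apart from the definition of the points, Hida theory and classical facts, the proof quotes one substantial result: the existence of the $\Lambda$-adic diagonal class with its reciprocity law \cite{DRb,BSVa}, which \cite{DRa} also quotes. It is recalled as Theorem \ref{erl}, and is used at a tame level that need not be minimal, as explained there. This result holds for general triples of Hida families and does not involve Stark-Heegner points. At the point that matters here it reads $0=0$, so it says neither that the class is non-zero nor that it lies in the Selmer group.

\medskip\noindent
{\bf Remark 2.} The first step replaces the triple product formula and test vectors of \cite{Hs21}, the Waldspurger formulae of \cite{Po06,LMH20}, and the interpolation of periods of \cite[\S3]{BSVb}. The second replaces \cite[Theorem 7.1]{DRa}, which rests on the improved classes and Theorem B of \cite{BSVa} and on the second derivative formula of \cite[Proposition 2.2]{BSVb}. No statement proved in \cite{DRa} is used. The longer route does give more than Theorem A, namely a formula for the logarithm of the diagonal class up to an algebraic factor. That formula is not recovered here.

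\medskip\noindent
{\bf Remark 3.} All cases of \eqref{heeg} are treated together. The assumption $\psi^2\ne1$ of \cite{DRa} is not needed.

\medskip\noindent
{\bf Earlier and related work.} The plan of pairing $\psi$ with a character $\xi$ of the opposite parity, and of using the diagonal class of two theta series, is due to Darmon and Rotger; see also \cite{BSVb}. Proposition \ref{gz} is the derivative formula of Bertolini and Darmon \cite{BD09}, extended in \cite{LV14,LMH20}. A short proof is included to cover all of \eqref{heeg}.

The closest precedent for Proposition \ref{count} is the exact identity in weight two of Darmon, Harris, Rotger and Venkatesh \cite[Theorem 3.1]{DHRV22}, for unramified $\psi$ and $\xi$ on a modular curve. Related generating series are studied in \cite{Ri21,DJ25}. Intersections of geodesics in higher weight go back to Katok \cite{Ka85}, and the unfolding in \S\ref{sec:geod} is that of Jacquet's relative trace formula \cite{Ja86}. Arbitrary ramification costs nothing here because the theta series need not be identified.

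The two isotropic lines in the local cohomology of a symplectic family of rank two are the subject of the local sign decomposition of Burungale, Kobayashi, Nakamura and Ota \cite{BKNO25}. Lemma \ref{local} is an elementary instance of that picture, proved directly. It also uses the Galois-theoretic argument of Greenberg and Stevens \cite{GS93} on the $\mathcal L$-invariant.

\section{Stark-Heegner points}\label{sec:SH}

This section recalls the definition of the points in adelic language. Hats denote finite ad\`eles, $x\mapsto x'$ is the conjugation of $K$, and $\Nm x=xx'$. Fix a real embedding of $K$, and let $K_+^\times$ be the group of totally positive elements. Hecke characters of finite order are viewed as characters of $\hat K^\times/K_+^\times$. A ring class character $\chi$ is trivial on $\hat\Q^\times$ and on $K_p^\times$, and $\chi(\sqrt D)=\epsilon_\chi$.

Let $B$ be the quaternion algebra ramified at the primes that are inert in $K$ and divide $M$ to an odd power. It is indefinite by \eqref{heeg}. It contains $K$, and it has an order $R\supset\cO_K$ of reduced discriminant $M$ \cite{Gro88}. When all primes dividing $M$ split in $K$, this is an Eichler order in $M_2(\Q)$. Since $\nrd(\hat R^\times)=\hat\Z^\times$, strong approximation shows that $\hat B^\times=B_+^\times\hat R^\times$, where $B_+^\times$ consists of the elements of positive norm. It also shows that $R$ has a unit $\iota$ of norm $-1$, whose action on cohomology is denoted $W_\infty$. Let $\Gamma_0\subset\Gamma$ be the groups of elements of norm one in $R$ and $R[1/p]$.

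Put $\cO_p=\cO_K\otimes\Z_p$ and identify $R_p$ with $\mathrm{End}_{\Z_p}(\cO_p)$, compatibly with the action of $\cO_p$. Thus $B_p^\times$ acts on the $\Q_p$-plane $K_p$, whose set of lines is $\PP_1(\Q_p)=\cO_p^\times/\Z_p^\times$. It acts on homogeneous polynomials of degree $2r$ on this plane by
$$(bP)(v)=\nrd(b)^rP(b^{-1}v).$$
The form $Q(v)=vv'$ is fixed by $K_p^\times$.

Let $\cH_p=\PP_1(K_p)-\PP_1(\Q_p)$, and let $\tau_0\in\cH_p$ be a fixed point of $K_p^\times$. Every $\tau\in\cH_p$ can be written $b\tau_0$, and then $Q_\tau:=bQ$ has roots $\tau$ and $\tau'$. If $\tau$ lies in $\cH_p^\circ:=R_p^\times\tau_0$, then $Q_\tau$ takes unit values on $\cO_p^\times$.

Let $f$ be the newform of $E$, let $q_E$ be its Tate period, and let $\log_E$ be the branch of the logarithm that vanishes at $q_E$. For each sign $w$, the works cited in the introduction attach to $f$ a class $\mu^w$ in the first cohomology of $\Gamma$ with values in the $\Z$-valued measures of mass zero on $\PP_1(\Q_p)$. It satisfies $T_\ell\mu^w=a_\ell(f)\mu^w$ for $\ell\nmid N$ and $W_\infty\mu^w=w\mu^w$. After $\mu^w$ is replaced by a multiple, its multiplicative integral lifts to a class
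$$J^w\in H^1\big(\Gamma,\Fun(\cH_p,K_p^\times/q_E^\Z)\big).$$
Only $I^w:=\log_E\Nm J^w\in H^1(\Gamma,\Fun(\cH_p,L))$ will be needed. By construction, its image modulo constant functions is the class of
\begin{equation}\label{lift}
\gamma\longmapsto\Big(\tau\mapsto\int_{\PP_1(\Q_p)}\log_E(Q_\tau/Q)\,d\mu^w(\gamma)\Big).
\end{equation}
The abelianisation of $\Gamma$ is finite, so $H^1(\Gamma,L)=0$ and \eqref{lift} determines $I^w$. In particular $T_\ell I^w=a_\ell(f)I^w$.

Let $\beta\in\hat B^\times$ have $p$-component in $p^\Z R_p^\times$, and write $\beta=bu$ with $b\in B_+^\times$ and $u\in\hat R^\times$. Let $\varepsilon>1$ generate the totally positive units of the order $K\cap\beta\hat R\beta^{-1}$, and put
$$\gamma_\beta=b^{-1}\varepsilon b\in\Gamma_0,\qquad\tau_\beta=b^{-1}\tau_0\in\cH_p^\circ.$$
Since $\gamma_\beta$ fixes $\tau_\beta$, a class $F$ in the first cohomology of $\Gamma_0$ with values in functions on $\cH_p^\circ$ has a well-defined value $F[\beta]:=F(\gamma_\beta)(\tau_\beta)$. It depends only on $K_+^\times\beta\hat R^\times$.

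Given a ring class character $\chi$, let $\cO_\chi$ be the order of $K$ of the same conductor. Choose $\beta_\chi$, with trivial $p$-component, such that $K\cap\beta_\chi\hat R\beta_\chi^{-1}=\cO_\chi$. The Stark-Heegner points are the images under Tate's uniformisation
$$y(s)=\Tate\big(J^w[s\beta_\chi]\big),\qquad s\in G_\chi:=K_+^\times\backslash\hat K^\times/\hat\cO_\chi^\times .$$
Other conventions multiply $P^\alpha_{\chi,\fp}$ by a non-zero constant or replace $\chi$ by $\chi^{-1}$, and neither change affects the theorems.

Since $\sigma_\fp\Tate(z)=\alpha\Tate(z')$, one has $(1+\alpha\sigma_\fp)\Tate(z)=\Tate(\Nm z)$. The $\alpha$-eigenspace of $E(K_p)\hat\otimes L$ is thus the line $(\Q_p^\times/q_E^\Z)\hat\otimes L$. The map $\log_E$ identifies it with $L$, and
\begin{equation}\label{logP}
\log_E P^\alpha_{\chi,\fp}=\sum_{s\in G_\chi}\chi(s)^{-1}I^w[s\beta_\chi].
\end{equation}
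(If the weak hypothesis is read in $E(K_p)\otimes_\Z\Q(\xi)$, then \eqref{logP} is non-zero for some Galois conjugate of $\xi$, which serves equally well.)

\section{The $p$-adic $L$-function and its derivative}\label{sec:hida}

Let $\Lambda$ be the ring of bounded analytic functions over $L$ on a small open disc around $0$, with coordinate $\br$. The disc will be shrunk finitely many times. A positive integer $r$ is called {\em classical} if it lies in the disc and is divisible by $p-1$. Classical integers are even, and they accumulate $p$-adically at $0$.

Let $\hf\in\Lambda[[q]]$ be the Hida family of weight $2\br+2$ through $f$. At a classical $r$ it specialises to the $p$-stabilisation of a newform $f_r$ of level $M$, with $U_p$-eigenvalue a unit $\alpha_r$.

Write $\langle t\rangle$ for the projection of $t\in\Z_p^\times$ to $1+p\Z_p$. The group $R_p^\times$ acts on the continuous functions $F:\cO_p^\times\to\Lambda$ with $F(tv)=\langle t\rangle^{2\br}F(v)$ for $t\in\Z_p^\times$, by $(bF)(v)=\langle\nrd b\rangle^{\br}F(b^{-1}v)$. Let $\DD$ be the module of bounded $\Lambda$-linear functionals on these functions. Setting $\br=0$ turns an element of $\DD$ into a measure on $\PP_1(\Q_p)$. Let $Y=\Gamma_0\backslash\cH$, where $\cH$ is the complex upper half plane.

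\begin{theorem}[Hida theory]\label{hida}
For each sign $w$ there is a class $\Phi^w\in H^1_c(Y,\DD)$ with
$$T_\ell\Phi^w=\langle\ell\rangle^{-\br}a_\ell(\hf)\Phi^w\quad(\ell\nmid N),\qquad W_\infty\Phi^w=w\Phi^w,$$
whose image in the cohomology of $\Gamma_0$ specialises at $\br=0$ to the restriction of $\mu^w$.
\end{theorem}

See \cite[Theorem 5.13]{GS93} and \cite{BD09} when $B$ is split, and \cite[\S3]{LV14} otherwise. These references use Eichler orders, but the control theorem behind them \cite{AS97} involves only the prime $p$. It shows that the $f$-component of the ordinary cohomology is free near $\br=0$ and lifts the $f$-component of the weight two cohomology of level $\Gamma_0\cap\Gamma_0(p)$. By \cite{Gro88}, the latter has dimension one for each sign for all our orders $R$.

The map sending $m\in\DD$ to the function $\tau\mapsto m(\langle Q_\tau\rangle^{\br})$ on $\cH_p^\circ$ is $R_p^\times$-equivariant, so $\Phi^w[\beta]\in\Lambda$ is defined. Put
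$$\Lp_\chi^w=\sum_{s\in G_\chi}\chi(s)^{-1}\Phi^w[s\beta_\chi],\qquad \Lp_\chi=\Lp_\chi^{\epsilon_\chi}.$$
Replacing $\beta$ by $\sqrt D\beta$ conjugates $(\gamma_\beta,\tau_\beta)$ by $\iota$. Hence $\Phi^w[\sqrt D\beta]=w\Phi^w[\beta]$, and
\begin{equation}\label{parity}
\Lp_\chi^w=0\quad\text{if }w\ne\epsilon_\chi .
\end{equation}

\begin{proposition}[Bertolini--Darmon]\label{gz}
The derivative of $\Lp^w_\chi$ at $\br=0$ equals \eqref{logP}. Thus only the sign $w=\epsilon_\chi$ can give a non-zero point, and for this sign $\Lp_\chi'(0)=\log_EP^\alpha_{\chi,\fp}$.
\end{proposition}

\begin{proof}
Let $\tilde I\in H^1(\Gamma_0,\Fun(\cH_p^\circ,L))$ be the image of $\Phi^w$ under
$$m\longmapsto\Big(\tau\mapsto\tfrac{d}{d\br}\,m(\langle Q_\tau\rangle^{\br})\big|_{\br=0}\Big).$$
Since $\mu^w$ has mass zero, the Leibniz rule gives $T_\ell\tilde I=a_\ell(f)\tilde I$. Moreover
$$\langle Q_\tau\rangle^{\br}-\langle Q\rangle^{\br}\equiv\br\log_E(Q_\tau/Q)\pmod{\br^2},$$
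so $\tilde I$ is given by \eqref{lift} modulo constant functions. The difference between $\tilde I$ and the restriction of $I^w$ is therefore an $f$-eigenclass in the image of $H^1(\Gamma_0,L)$. The eigenvalues of $f$ do not occur in this finite-dimensional space, because $f$ is new at $p$. The two classes are thus equal, and it remains to evaluate them at the $s\beta_\chi$.
\end{proof}

\section{Closed geodesics and theta series}\label{sec:geod}

From now on $\psi$ and $\xi$ are ring class characters of opposite parity. This section computes the intersection numbers of the geodesics attached to them.

Let $r\geq0$ be even, and let $\cP_r$ be the space of homogeneous polynomials of degree $2r$ over $L$ in the coordinates $X_1=v$ and $X_2=v'$ of the plane $K_p$. Thus $Q=X_1X_2$. Give $\cP_r$ the $B_p^\times$-invariant symmetric pairing whose non-zero values on monomials are
\begin{equation}\label{pairing}
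\big(X_1^iX_2^{2r-i},\,X_1^{2r-i}X_2^i\big)=(-1)^i\binom{2r}{i}^{-1}.
\end{equation}
It induces an alternating intersection pairing $\langle\ ,\ \rangle$ on $H_1(Y,\cP_r)$.

For $n$ prime to $M$, let $R_n$ be the set of elements of norm $n$ in $R$. The Hecke operators $T_n=n^r\sum_{\gamma\in\Gamma_0\backslash R_n}\gamma$ on homology satisfy
\begin{equation}\label{hecke}
T_nT_\ell=T_{n\ell}+\ell^{2r+1}T_{n/\ell}
\end{equation}
for primes $\ell\nmid M$, where the last term is omitted if $\ell\nmid n$.

Let $\Upsilon\subset\cH$ be the geodesic preserved by $K_+^\times$, oriented in the direction in which the units $\varepsilon>1$ translate it. For $\beta=bu$ as in \S\ref{sec:SH}, let $c(\beta)\in H_1(Y,\cP_r)$ be the closed geodesic $\gamma_\beta^\Z\backslash b^{-1}\Upsilon$ with coefficient $Q_{\tau_\beta}^r=b^{-1}Q^r$. Put
$$c_\chi=\sum_{s\in G_\chi}\chi(s)^{-1}c(s\beta_\chi).$$
The crossings will be weighted by the homogeneous polynomial
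$$F_r(m_1,m_2)=\binom{2r}{r}^{-1}\sum_{i=0}^r\binom ri^2m_1^i(-m_2)^{r-i}.$$
Vandermonde's identity gives
\begin{equation}\label{vdm}
F_r(m,-m)=m^r .
\end{equation}

Let $\eta_1,\eta_2$ be characters of $K$ of finite order, unramified at $p$, with
\begin{equation}\label{eta}
\eta_1\eta_2=\psi,\qquad\eta_1\eta_2'=\xi^{-1}.
\end{equation}
Since $\eta_2/\eta_2'=\psi\xi$ is totally odd, $\eta_2$ has mixed signature, and hence so does $\eta_1$. Hecke's series $\theta_{\eta_i}=\sum_\fa\eta_i(\fa)q^{\Nm\fa}$ are therefore cuspidal newforms of weight one. Their levels are prime to $p$ and their characters are inverse to each other. A {\em theta pair} is any pair
$$(g,h)=\big(\theta_{\eta_1}(q^{d_1}),\ \theta_{\eta_2}(q^{d_2})\big)$$
with $\eta_1,\eta_2$ as above and with $d_1,d_2$ positive integers prime to $p$.

\begin{proposition}\label{count}
There are an integer $A\ge1$ prime to $p$, finitely many theta pairs $(g_i,h_i)$, and constants $C_i\in L$, such that
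$$
A^r\langle c_\psi,T_nc_\xi\rangle=\sum_iC_i\sum_{m_1+m_2=An}a_{m_1}(g_i)\,a_{m_2}(h_i)\,F_r(m_1,m_2)
$$
for all even $r\ge0$ and all $n$ prime to $M$.
\end{proposition}

\begin{proof}
The symbol $\doteq$ will denote equality up to a constant independent of $n$ and $r$. Write $B=K\oplus Kj$ with $jx=x'j$ and $j^2=-\nu$, so that $\nrd(x+yj)=\Nm x+\nu\Nm y$. After multiplying $j$ by an element of $K^\times$, we may assume that $\nu$ is positive and is a $p$-adic unit. Then $j$ acts on $K_p$ by $v\mapsto\lambda v'$ with $\lambda\lambda'=-\nu$, and $R_p=\cO_p\oplus\cO_pj$.

Let $\Omega=\beta_\psi\hat R\beta_\xi^{-1}$. Let $\delta$ be the positive rational number in $\nrd(\beta_\psi\beta_\xi^{-1})\hat\Z^\times$, which is a $p$-adic unit. Let $\Omega_n$ be the set of elements of $\Omega$ with norm in $n\delta\hat\Z^\times$.

\medskip\noindent{\em Step 1: crossings.}
Write $s\beta_\psi=b_1u_1$ and $t\beta_\xi=b_2u_2$. The map $\gamma\mapsto b=b_1\gamma b_2^{-1}$ identifies $R_n$ with the set of $b\in B_+^\times$ such that $s^{-1}bt\in\Omega_n$. Lifting the two cycles to $\cH$ gives
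\begin{equation}\label{cross}
\langle c(s\beta_\psi),T_nc(t\beta_\xi)\rangle\doteq\sum_b(\Upsilon\cdot b\Upsilon)\,n^r\,(Q^r,bQ^r).
\end{equation}
Here $b$ runs over this set modulo the totally positive units of $\cO_\psi$ on the left and of $\cO_\xi$ on the right.

Identify $B\otimes\R$ with $M_2(\R)$ by
$$b=x+yj\longmapsto\begin{pmatrix}x&y\\-\nu y'&x'\end{pmatrix}.$$
Then $\Upsilon$ runs from $0$ to $\infty$, and $b\Upsilon$ runs from $y/x'$ to $-x/\nu y'$. If $xy=0$ the two geodesics coincide. They then contribute nothing, as one sees by moving $\Upsilon$ to a nearby ray from $0$ to $\infty$, which is still stable under $K_+^\times$. If $xy\ne0$, they cross exactly when $\Nm x$ and $\Nm y$ have the same sign. As $\nrd b>0$, this means that $x,y\in\pm K_+^\times$. The sign of the crossing is $\sgn(xy)$, up to a fixed choice of orientation.

Next, $Q\circ b=(xX_1+y\lambda X_2)(y'\lambda'X_1+x'X_2)$ and $(Q^r,bQ^r)=\nrd(b)^{-r}((Q\circ b)^r,Q^r)$. Reading off the coefficient of $X_1^rX_2^r$ in $(Q\circ b)^r$ gives
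$$
n^r(Q^r,bQ^r)=F_r(m_1,m_2),\qquad m_1=\frac{n\Nm x}{\nrd b},\quad m_2=\frac{n\nu\Nm y}{\nrd b}.
$$

\medskip\noindent{\em Step 2: unfolding.}
Multiply \eqref{cross} by $\omega(s,t):=\psi(s)^{-1}\xi(t)^{-1}$ and sum over $G_\psi\times G_\xi$. The result is a sum over the orbits of $(K_+^\times)^2$ on triples $(s\hat\cO_\psi^\times,b,t\hat\cO_\xi^\times)$, where $(k_1,k_2)$ sends $(s,b,t)$ to $(k_1s,k_1bk_2^{-1},k_2t)$. Since
\begin{equation}\label{act}
s^{-1}(x+yj)t=(t/s)\,x+(t'/s)\,yj,
\end{equation}
the stabiliser of $b$ is the diagonal copy of $\Q_+^\times$. Let $\cT=(\hat K^\times)^2/\hat\Q^\times$, with a Haar measure. Sorting the orbits by $b$, and using $\hat\Q^\times=\Q_+^\times\times\hat\Z^\times$, we get
\begin{equation}\label{unfold}
\langle c_\psi,T_nc_\xi\rangle\doteq\sum_b\sgn(xy)\,F_r(m_1,m_2)\int_\cT\omega(s,t)\,\mathbf 1_{\Omega_n}(s^{-1}bt).
\end{equation}
Now $b=x+yj$ runs over the double cosets modulo $K_+^\times$ with $x,y\in\pm K_+^\times$.

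The summand is unchanged by $b\mapsto-b$. It is also unchanged by $b\mapsto\sqrt D^{\,-1}b\sqrt D=x-yj$, which reverses $\sgn(xy)$ and multiplies the integral by $\epsilon_\psi\epsilon_\xi=-1$. So we may restrict the sum to $x,y\in K_+^\times$.

\medskip\noindent{\em Step 3: separating the variables.}
By Hilbert's Theorem 90, the map $(s,t)\mapsto(t/s,t'/s)$ identifies $\cT$ with the group of $(u,v)\in(\hat K^\times)^2$ such that $\Nm u=\Nm v$. It carries $(K_+^\times)^2$ onto $\cT\cap(K_+^\times)^2$: a preimage of $(u,v)$ is given by $t=1+u/v$ and $s=t/u$. The double cosets of $b=x+yj$ therefore correspond to the cosets $(x,y)\cT$ in the group $Z=(K_+^\times)^2\,\cT$. The character $\omega$ extends to $Z$, trivially on $(K_+^\times)^2$.

Let $\|u\|\in\Q_+^\times$ be the norm of the ideal generated by $u\in\hat K^\times$. For $(u,v)\in(x,y)\cT$ one has $\|u\|/\|v\|=\Nm x/\Nm y$, and $\nrd(u+vj)$ lies in $(\|u\|+\nu\|v\|)\hat\Z^\times$. By \eqref{act}, the right side of \eqref{unfold} is thus a constant times the integral over $Z$ of $\omega\cdot\phi$, where
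$$
\phi(u,v)=\begin{cases}\mathbf 1_\Omega(u+vj)\,F_r\big(\|u\|/\delta,\ \nu\|v\|/\delta\big)&\text{if }\|u\|+\nu\|v\|=n\delta,\\0&\text{otherwise.}\end{cases}
$$

The lattice $\Omega$ is a finite disjoint union of sets $S_1+S_2j$, where $S_1$ and $S_2$ are cosets of an open ideal of $\hat\cO_K$ and have $p$-component $\cO_p$. Choose an open subgroup $U\subset\hat\cO_K^\times$ containing $\cO_p^\times$, so small that it preserves all these cosets and that $\omega$ is trivial on $\cT\cap U^2$. This is possible because $\psi$ and $\xi$ are trivial on $K_p^\times$. One has $Z\cap U^2=\cT\cap U^2$, since $\Nm(u/v)\in\Q_+^\times$ for $(u,v)\in Z$.

The integral is therefore a constant times a finite sum over the subgroup $ZU^2/U^2$ of $(\hat K^\times/U)^2$. Extend $\omega$ by zero outside this subgroup. The extended function is the average of those characters $\eta_1\otimes\eta_2$ of the finite group $(\hat K^\times/K_+^\times U)^2$ that restrict to $\omega$ on $\cT$. They are unramified at $p$, and the condition $\eta_1(t/s)\eta_2(t'/s)=\omega(s,t)$ is \eqref{eta}. Hence
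\begin{equation}\label{sep}
\langle c_\psi,T_nc_\xi\rangle\doteq\sum_{\eta_1,\eta_2}\ \sum_{u,v\in\hat K^\times/U}\eta_1(u)\eta_2(v)\,\phi(u,v).
\end{equation}

Finally, let $\eta$ be one of the $\eta_i$ and let $S$ be one of the cosets $S_i$. The Dirichlet series $\sum\eta(u)\|u\|^{-z}$, summed over $u\in(S\cap\hat K^\times)/U$, is a constant times a product of Tate's local zeta integrals. At a place above $\ell$, the local integral is the Euler factor of $L(\eta,z)$ times a Laurent polynomial in $\ell^{-z}$. This polynomial is $1$ at $p$ and at almost all places. So
$$\sum_{u\in(S\cap\hat K^\times)/U}\eta(u)\,q^{\|u\|}$$
is a finite linear combination of series $\theta_\eta(q^d)$, where the $d\in\Q_+^\times$ are $p$-adic units. Choose $A$ prime to $p$ so that all the numbers $Ad/\delta$ and $A\nu d/\delta$ are integers. Since $F_r$ is homogeneous of degree $r$, formula \eqref{sep} takes the required form.
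\end{proof}

\section{The order of vanishing of the triple product $p$-adic $L$-function}\label{sec:fact}

Fix an integer $M'$ prime to $p$ and divisible by $M$, by $A$, and by the levels of all the $g_i$ and $h_i$. Let $e=\lim U_p^{m!}$ be the ordinary projector, let $d=q\frac{d}{dq}$, and write $g^{[p]}=\sum_{p\nmid n}a_n(g)q^n$. Let $e_\hf$ be the projector from the ordinary $\Lambda$-adic cusp forms of tame level $M'$ to their $\hf$-isotypic part. It is defined once the disc is small enough. For each of the pairs $(g,h)=(g_i,h_i)$, put
$$
\Xi(g,h)=e_\hf\,e\big(d^{\br}g^{[p]}\cdot h\big)\in\Lambda[[q]],\qquad\text{where }d^{\br}g^{[p]}=\sum_{p\nmid n}\langle n\rangle^{\br}a_n(g)q^n .
$$
The triple product $p$-adic $L$-functions of $(\hf,g,h)$ are, by definition, coordinates of this form.

\begin{theorem}\label{order}
If $P^\alpha_{\psi,\fp}$ and $P^\alpha_{\xi,\fp}$ are non-zero, then $a_A(\Xi(g_i,h_i))\notin\br^3\Lambda$ for some $i$.
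\end{theorem}

\begin{proof}
Let $\mathscr M=\sum_iC_i\,a_A(\Xi(g_i,h_i))\in\Lambda$. It suffices to show that $|\mathscr M(r)|_p\gg|r|_p^2$ as the classical integer $r$ tends $p$-adically to $0$. Write $e_r$ for the $f_r$-isotypic projector.

By Hida's classicality theorem, $G=\sum_iC_i\,e(d^rg_i\cdot h_i)$ lies in $S_{2r+2}(\Gamma_0(M'p))$. Apply Proposition \ref{count} to $np^{m!}$ and let $m\to\infty$, with $r$ fixed. The integer $m_1+m_2$ tends $p$-adically to zero, so $F_r(m_1,m_2)-m_1^r$ tends uniformly to zero by \eqref{vdm}. Hence
$$a_{An}(G)=A^r\lim_m\,\langle c_\psi,T_{np^{m!}}c_\xi\rangle\qquad\text{for $n$ prime to $M'p$.}$$
By \eqref{hecke}, this identity persists when $T_\ell$, for $\ell\nmid M'p$, is applied to both $G$ and $c_\xi$. Some polynomial in these operators acts as $e_r$ on both spaces. The operator $T_{p^{m!}}$ acts on $e_rc_\xi$ by $a_{p^{m!}}(f_r)$, which tends to $(1-p^{2r+1}\alpha_r^{-2})^{-1}$. Therefore
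$$a_A(e_rG)=A^r(1-p^{2r+1}\alpha_r^{-2})^{-1}\langle c_\psi,e_rc_\xi\rangle .$$

Since $p$ is inert, a theta pair satisfies $g=g^{[p]}+\eta_1(p)g(q^{p^2})$ and $h=h^{[p]}+\eta_2(p)h(q^{p^2})$. Here $\eta_i(p)$ is the value on the ideal $p\cO_K$, and $\eta_1(p)\eta_2(p)=1$. The product of $h^{[p]}$ with a series in $q^p$ is killed by $U_p$, so
$$e(d^rg^{[p]}\cdot h)=(1-p^{2r}U_p^{-2})\,e(d^rg\cdot h).$$
Thus $\mathscr M(r)=(1-p^{2r}\alpha_r^{-2})\,a_A(e_rG)$, and
\begin{equation}\label{abs}
|\mathscr M(r)|_p=|\langle c_\psi,e_rc_\xi\rangle|_p .
\end{equation}

An element $m\in\DD$ specialises to a linear form $m_r$ on $\cP_r$, which sends $P$ to the value at $r$ of $m(PQ^{-r}\langle Q\rangle^{\br})$. In this way $\Phi^w$ gives an $f_r$-eigenclass $\Phi^w_r\in H^1_c(Y,\cP_r^\vee)$, and $\Phi_r^w(c_\chi)=\Lp_\chi^w(r)$ by definition. The space $e_rH_1(Y,\cP_r)$ has dimension two, by the theorems of Eichler--Shimura and Jacquet--Langlands and the multiplicity one theorem of \cite{Gro88}. Any four vectors in a plane with an alternating pairing satisfy
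$$\langle z_1,z_2\rangle\langle c_1,c_2\rangle=\langle z_1,c_1\rangle\langle z_2,c_2\rangle-\langle z_2,c_1\rangle\langle z_1,c_2\rangle .$$
Apply this to $e_rc_\psi$, $e_rc_\xi$ and the Poincar\'e duals of $\Phi_r^\pm$. By \eqref{parity} it gives
\begin{equation}\label{factor}
(\Phi_r^+\cup\Phi_r^-)\cdot\langle c_\psi,e_rc_\xi\rangle=\pm\Lp_\psi(r)\Lp_\xi(r).
\end{equation}

The cup product is taken with the pairing dual to \eqref{pairing}. By the binomial theorem, this pairing is
$$(m_r,\tilde m_r)\longmapsto\iint(v_1v_2'-v_1'v_2)^{2r}\,dm_r(v_1)\,d\tilde m_r(v_2).$$
For fixed $m,\tilde m\in\DD$ it is bounded independently of $r$, since the integrand has integer coefficients and $m,\tilde m$ are bounded. Representing $\Phi^\pm$ by compactly supported simplicial cocycles expresses $\Phi_r^+\cup\Phi_r^-$ as a fixed finite linear combination of such terms. So it is bounded too.

By Proposition \ref{gz}, both $\Lp_\psi'(0)$ and $\Lp_\xi'(0)$ are non-zero, whence $|\Lp_\psi(r)\Lp_\xi(r)|_p\gg|r|_p^2$. The theorem follows from \eqref{abs} and \eqref{factor}.
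\end{proof}

\section{Diagonal classes and a local lemma}\label{sec:diag}

Let $\VV$ be the self-dual twist of the Galois representation of $\hf$. It is free of rank two over $\Lambda$, has determinant $\Lambda(1)$, and reduces modulo $\br$ to $V:=V_p(E)\otimes L$. Its restriction to $G_{\Q_p}$ has a submodule $\VV^+$ and a quotient $\VV^-=\VV/\VV^+$, both free of rank one. The character of $\VV^-$ is $\langle\varepsilon_{\rm cyc}\rangle^{-\br}$ times the unramified character sending Frobenius to $a_p(\hf)$. A bar will denote reduction modulo $\br$.

Let $(g,h)$ be one of the theta pairs of \S\ref{sec:fact}. Put $V_g=\Ind_K^\Q\eta_1$, $V_h=\Ind_K^\Q\eta_2$ and $V_\chi=\Ind_K^\Q\chi$. By \eqref{eta},
\begin{equation}\label{dec}
V_g\otimes V_h=V_\psi\oplus V_{\xi^{-1}}.
\end{equation}
Frobenius at $p$ has eigenvalues $\pm\zeta$ on $V_g$ and $\pm\zeta^{-1}$ on $V_h$, where $\zeta^2=\eta_1(p)$. Choose the $p$-stabilisations with $\alpha_g=\zeta$ and $\alpha_h=\alpha\zeta^{-1}$. Let $V_g^-$ and $V_h^-$ be the eigenlines for these eigenvalues, let $V_g^+$ and $V_h^+$ be the other two, and write $V^{+-}=V_g^+\otimes V_h^-$, and so on. Frobenius acts by $\alpha$ on $V^{++}$ and $V^{--}$, and by $-\alpha$ on $V^{+-}$ and $V^{-+}$.

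A class $\kappa\in H^1(\Q,\VV\otimes V_g\otimes V_h)$ is {\em balanced} if it is unramified outside $M'p$ and its restriction to $G_{\Q_p}$ comes from the cohomology of
$$(\VV\otimes V^{++})\ \oplus\ \big(\VV^+\otimes(V^{+-}\oplus V^{-+})\big).$$
Put $W=\VV\otimes V^{++}$ and $W^\pm=\VV^\pm\otimes V^{++}$, and let $\kappa^{++}$ be the component of $\kappa$ in $H^1(\Q_p,W)$. Then
$$W^-=\Lambda(\Theta),\qquad W^+=\Lambda(\Theta^{-1})(1),$$
where the character $\Theta$ is trivial modulo $\br$ and equals $\langle\varepsilon_{\rm cyc}\rangle^{-\br}$ on inertia. The reduction $\bar W$ is the representation of the Tate curve with period $q_E$.

Composing Perrin-Riou's regulator for $W^-$ with the projection $W\to W^-$ gives a $\Lambda$-linear map
$$\Col:H^1(\Q_p,W)\longrightarrow H^1(\Q_p,W^-)\longrightarrow\Lambda .$$
By its interpolation formula \cite[\S8.2]{KLZ17}, the second arrow specialises at $\br=0$ to a multiple of $(1-\alpha_g\alpha_h/\alpha)\exp^*$, which is zero. The only property of this arrow that we need is the resulting one:
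\begin{equation}\label{zero}
\text{the map }H^1(\Q_p,W^-)\to\Lambda\text{ takes values in }\br\Lambda .
\end{equation}

\begin{theorem}[{\cite[\S5]{DRb}, \cite[Theorem A]{BSVa}}]\label{erl}
Every Fourier coefficient of $\Xi(g,h)$ is equal to $\Col(\kappa^{++})$ for some balanced class $\kappa\in H^1(\Q,\VV\otimes V_g\otimes V_h)$.
\end{theorem}

This is the three-variable reciprocity law, restricted to the weights $(2\br+2,1,1)$. Here is how its usual formulation gives the one above.
\begin{itemize}
\item Its hypotheses hold. The prime $p$ is odd and $E[p]$ is irreducible. The representations $V_g$ and $V_h$ are residually irreducible because $\eta_i/\eta_i'$ is totally odd. Their Frobenius eigenvalues are distinct modulo $p$, and $p$ does not split in $K$. Replacing $g$ and $h$ by their $p$-stabilisations does not change $\Xi(g,h)$.
\item The diagonal class of level $M'$ takes values in a sum of copies of $\VV\otimes V_g\otimes V_h$. A triple of test vectors gives a map to a single copy, and the law says that $\Col$ sends the resulting class to the $p$-adic $L$-function of that triple. As the first test vector runs over the $\hf(q^m)$ with $m\mid M'/M$, these functions are the values at $\Xi(g,h)$ of a basis of linear forms on the $\hf$-isotypic module. Indeed, the Petersson product is non-degenerate on the span of the $f(q^m)$. Each Fourier coefficient is a $\Lambda$-linear combination of them.
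\item The level is usually taken to be the least common multiple of the three conductors, but its minimality plays no part. The class is built on the modular curves of a given tame level before any eigenform is chosen. The law then follows by continuity from the formula in balanced weights, which holds at any level (cf.\ \cite[Theorem A]{BSV20}).
\end{itemize}

Since $H^0(\Q_p,\bar W)=0$, local duality and the Euler characteristic formula show that $H^1(\Q_p,\bar W)$ is a plane. The Tate pairing on it is non-degenerate, and it is {\em symmetric} because the Weil pairing is alternating. The line of local points $H^1_{\rm f}(\Q_p,\bar W)$ is isotropic. By Tate's uniformisation, it is the image of $H^1(\Q_p,\bar W^+)$.

\begin{lemma}\label{local}
Let $z\in H^1(\Q_p,W)$. If $\bar z$ is isotropic and $\Col(z)\notin\br^3\Lambda$, then $\bar z$ is a non-zero element of $H^1_{\rm f}(\Q_p,\bar W)$.
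\end{lemma}

\begin{proof}
We omit $\Q_p$ from the notation, and use freely that a class with zero reduction is divisible by $\br$. Let $\vartheta\in H^1(W^-)$ be the class of the cocycle $(\Theta-1)/\br$. It is killed by $\br$, so its image in $\Lambda$ is zero. Its reduction $\bar\vartheta\in H^1(L)$ is a non-zero homomorphism.

The extension class of $W$ in $H^1(\Lambda(\Theta^{-2})(1))$ lifts the Kummer class $q_E\in H^1(L(1))$. The obstruction to such a lift modulo $\br^2$ is $-2\bar\vartheta\cup q_E$, so $\bar\vartheta\cup q_E=0$. The image of $H^1(\bar W)$ in the plane $H^1(L)$ is the kernel of the cup product with $q_E\ne0$. It is therefore the line $L\bar\vartheta$. Hence the image of $H^1(W)$ in $H^1(W^-)$ lies in $L\vartheta+\br H^1(W^-)$, and \eqref{zero} gives
\begin{equation}\label{two}
\Col(H^1(W))\subset\br^2\Lambda .
\end{equation}

By local duality, $H^2(W^+)$ is the quotient of $\Lambda$ by the ideal generated by the values of $\Theta-1$, which is $\br\Lambda$. So the reduction map $H^2(W^+)\to H^2(L(1))$ is an isomorphism. The obstruction to lifting $\vartheta$ to $H^1(W)$ reduces to $\pm\bar\vartheta\cup q_E=0$, and thus $\vartheta$ has a lift $z_0\in H^1(W)$. It satisfies $\Col(z_0)=0$.

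The class $\br z_0$ comes from $H^1(W^+)$, and $W^+$ is isotropic in $W$. Hence $\br^2(z_0\cup z_0)=0$ in $H^2(\Lambda(1))=\Lambda$, and $\bar z_0$ is isotropic. It does not lie in $H^1_{\rm f}(\bar W)$, because it maps to $\bar\vartheta\neq0$. The two isotropic lines of $H^1(\bar W)$ are therefore $L\bar z_0$ and $H^1_{\rm f}(\bar W)$.

If $\bar z$ lay in $L\bar z_0$, then $z$ would lie in $Lz_0+\br H^1(W)$, and \eqref{two} would give $\Col(z)\in\br^3\Lambda$. So $\bar z$ is a non-zero vector of the other line.
\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem A]
If $P^\alpha_{\psi,\fp}=0$, take $\kappa_\psi=0$. Otherwise let $\xi$ be given by the weak non-vanishing hypothesis. Theorems \ref{order} and \ref{erl} supply a theta pair and a balanced class $\kappa$ with $\Col(\kappa^{++})\notin\br^3\Lambda$. Let $\pi:V_g\otimes V_h\to V_\psi$ be the projection in \eqref{dec}, and put
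$$c=\pi(\bar\kappa)\in H^1(\Q,V\otimes V_\psi).$$

The dihedral representation $V_\psi$ is orthogonal. It is the orthogonal sum of the two eigenlines $V_\psi^{\alpha}$ and $V_\psi^{-\alpha}$ of the reflection $\sigma_\fp$. Write $c^\alpha+c^{-\alpha}$ for the corresponding decomposition of the restriction of $c$ to $G_{\Q_p}$.

Frobenius swaps the two $G_K$-stable lines of $V_g$, and likewise those of $V_h$. A generator of $V^{++}$ thus has a non-zero component in each of the four tensor products of these lines. Two of these products span $V_\psi$ and the other two span $V_{\xi^{-1}}$, so $\pi$ maps $V^{++}$ isomorphically onto $V_\psi^\alpha$. Since $\kappa$ is balanced, it follows that
\begin{itemize}
\item[(i)] $\pi$ identifies $\bar W$ with $V\otimes V_\psi^\alpha$, and $\bar\kappa^{++}$ with $c^\alpha$;
\item[(ii)] $c^{-\alpha}$ comes from $H^1(\Q_p,\bar\VV^+\otimes V_\psi^{-\alpha})$.
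\end{itemize}
By (ii), $c^{-\alpha}$ is isotropic, and it lies in $H^1_{\rm f}$ by Tate's uniformisation.

For $\ell\ne p$ the group $H^1(\Q_\ell,V\otimes V_\psi)$ vanishes. This follows from local duality and the Euler characteristic formula, because $E$ has finite torsion over every finite extension of $\Q_\ell$. The local invariants of $c\cup c$ sum to zero, so its invariant at $p$ vanishes:
$$0=c^\alpha\cup c^\alpha+c^{-\alpha}\cup c^{-\alpha}=c^\alpha\cup c^\alpha .$$
By (i), Lemma \ref{local} applies to $z=\kappa^{++}$. It shows that $c^\alpha$ is a non-zero element of $H^1_{\rm f}(\Q_p,V\otimes V_\psi^\alpha)$. In particular, $c$ lies in $H^1_{\rm f}(\Q,V\otimes V_\psi)$.

Restrict $c$ to $G_H$, which acts trivially on $V_\psi$, and apply the projection $V_\psi\to V_\psi^\alpha\simeq L$. This gives a class in $\Sel_p(E,\psi)$ whose localisation at $\fp$ is the restriction of $c^\alpha$ to $G_{K_p}$. That restriction is a non-zero vector in the $\alpha$-eigenspace of $E(K_p)\hat\otimes L$. The eigenspace is a line containing $P^\alpha_{\psi,\fp}$, so a multiple of the class is the required $\kappa_\psi$.
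\end{proof}

\begin{proof}[Proof of Theorem B]
Proposition \ref{gz} gives $P^\alpha_{\psi,\fp}\ne0$, so $\Sel_p(E,\psi)\neq0$ by Theorem A. The $\psi$- and $\psi^{-1}$-eigenspaces are exchanged by $\sigma_\fp$, and hence both are non-zero.
\end{proof}

\end{document}
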